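\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\vep}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\begin{document}

\title[Classification of singular self-similar solutions]{Classification of singular radial self-similar solutions for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the singular positive radial forward self-similar solutions of $\partial_tU=\Delta U+U^p$ in $\R^N$ for $N/(N-2)\le p\le (N+2)/(N-2)$, and we determine their initial values $\ell|x|^{-2/(p-1)}$. Let $\ell^*$ be the largest $\ell$ reached by a bounded positive profile. Below the Sobolev exponent, every $\ell\in[0,\ell^*)$ is reached by a continuum of singular profiles, and no other $\ell$ is reached. At the Sobolev exponent, the singular profiles correspond bijectively to the Fowler solutions if $N\le6$. If $N\ge7$ there is in addition a one-parameter family of infinite bubble towers. The range of $\ell$ is $(0,\ell^*)$ for $N\le5$, a smaller open interval for $N=6$, and a compact interval for $N\ge7$.
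\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{heat}
\partial_tU=\Delta U+U^p,\quad x\in\R^N,\ t>0,
\end{equation}
where $N\ge3$ and $N/(N-2)\le p\le p_S:=(N+2)/(N-2)$. Put $m=2/(p-1)$. A radial forward self-similar solution has the form $U=t^{-m/2}u(|x|/\sqrt t)$, and its profile solves
\begin{equation}\label{ode}
u''+\Big(\frac{N-1}r+\frac r2\Big)u'+\frac m2u+|u|^{p-1}u=0\quad\mbox{for }r>0.
\end{equation}
Let $\cX$ be the set of all solutions of \eqref{ode}, identified with $\R^2$ through the Cauchy data at $r=1$. For $u\in\cX$ the limit
$$\ell(u)=\lim_{r\to\infty}r^mu(r)$$
exists, and $\ell(u)|x|^{-m}$ is the initial value of $U$. We write $\cP$ for the set of positive solutions, and
$$\cS=\{u\in\cP:\ u(r)\to\infty\mbox{ as }r\to0\},\qquad \Lambda=\{\ell(u):u\in\cS\}.$$

The study of bounded profiles goes back to Haraux and Weissler \cite{HW}. Let $u_\alpha$ be the solution with $u(0)=\alpha$, $u'(0)=0$, and put
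$$\ell^*=\sup\{\ell(u_\alpha):u_\alpha\in\cP\}.$$
This number is finite \cite{Na06}. We shall use the following result, in which existence is due to \cite{HW} and uniqueness to Yanagida \cite{Ya} and Dohmen and Hirose \cite{DH}.
\begin{itemize}
\item[(U)] If $1+2/N<p<p_S$, there is exactly one $\alpha_p>0$ such that $u_{\alpha_p}$ is positive and $\ell(u_{\alpha_p})=0$.
\end{itemize}

For $p>N/(N-2)$, the set $\cS$ contains $Lr^{-m}$, where $L^{p-1}=m(N-2-m)$. Quittner \cite{Qu} proved that it contains nothing else if $p>p_S$. For $p$ in part of the range $(N/(N-2),p_S)$, Sato \cite{Sa} constructed a continuum of singular profiles and obtained singular solutions with smooth initial data. Sign-changing singular profiles are treated in \cite{CDNW}. The work closest to ours is that of Naito \cite{Na26}. Its main theorems state that $\cS$ is infinite for $N/(N-2)\le p\le p_S$, describe the rate of the singularity, and give $\Lambda\subset[0,\ell^*]$. It is asked there whether $\Lambda$ contains all of $(0,\ell^*]$.

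We determine both $\cS$ and $\Lambda$. As shown in Lemma \ref{lem:ell}, the solutions with $\ell(u)=0$ form a curve $\{v_\gamma\}_{\gamma\in\R}$, where $r^{N-m}e^{r^2/4}v_\gamma(r)\to\gamma$ as $r\to\infty$. For $p<p_S$ define $\gamma_p>0$ by $v_{\gamma_p}=u_{\alpha_p}$.

\begin{theorem}\label{thm1}
Let $N/(N-2)\le p<p_S$.

{\rm(i)} One has $\Lambda=[0,\ell^*)$. Every $\ell\in[0,\ell^*)$ is attained by a continuum of singular positive solutions.

{\rm(ii)} The set $\Gamma=\{u_\alpha:0\le\alpha\le\alpha_p\}\cup\{v_\gamma:0\le\gamma\le\gamma_p\}$ is a Jordan curve in $\cX$, and $\cS$ is the union of its interior and the arc $\{v_\gamma:0<\gamma<\gamma_p\}$.
\end{theorem}

Now let $p=p_S$, so that $m=(N-2)/2$. The behavior at the origin is governed by
\begin{equation}\label{fowler}
V''-m^2V+V^p=0\quad\mbox{on }\R.
\end{equation}
By a \emph{Fowler solution} we mean a positive periodic solution of \eqref{fowler}. The constant $L$ is included, and translates are not identified. Equation \eqref{fowler} also has the homoclinic solution, or bubble,
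$$W(s)=A_0(\cosh s)^{-m},\qquad A_0^{p-1}=m(m+1).$$
Put $B=2^mA_0$ and, for $N\ge6$, $K=\frac12\int_\R e^{2s}W'(s)^2ds$. For $N\ge7$ define
$$\lambda=\frac{N-2}{N-6},\qquad s_N=\frac12\log\frac{2m^2B^2}K,\qquad V_\omega(s)=\sum_{k=0}^\infty W(s-s_N+\omega\lambda^k).$$
Let $\cM$ consist of all Fowler solutions and, if $N\ge7$, also of the functions $V_\omega$ with $1\le\omega<\lambda$.

\begin{theorem}\label{thm2}
Let $p=p_S$. For every $V\in\cM$ there is exactly one $u\in\cS$ such that
\begin{equation}\label{asym}
r^mu(r)-V(\log r)\to0\quad\mbox{as }r\to0.
\end{equation}
Conversely, every $u\in\cS$ satisfies \eqref{asym} for exactly one $V\in\cM$.
\end{theorem}

\begin{remark}
(i) The solutions corresponding to $V_\omega$ satisfy
$$\liminf_{r\to0}r^mu(r)=0,\qquad\limsup_{r\to0}r^mu(r)=A_0.$$
Theorem 1.2 of \cite{Na26} asserts that both limits always lie in $(0,A_0)$. That assertion therefore holds exactly when $N\le6$. The discrepancy comes from formula (2.3) of \cite{Na26}, where the term $\frac12e^{-2t}$ should carry a plus sign (compare (2.17) there). For $p=p_S$ this reverses the monotonicity of the energy. Our proofs do not depend on the results of \cite{Na26}.

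(ii) For $\Delta u+u^{p_S}=0$, Fowler asymptotics at an isolated singularity are due to Caffarelli, Gidas and Spruck \cite{CGS}. For the scalar curvature equation, Chen and Lin \cite{CL} studied the role of the Pohozaev invariant and the failure of these asymptotics when the coefficient is flat to an order less than $(N-2)/2$. The towers above are an analogous phenomenon, since the perturbation in \eqref{ode} has order $2$.
\end{remark}

\begin{theorem}\label{thm3}
Let $p=p_S$.

{\rm(i)} If $3\le N\le5$, then $\Lambda=(0,\ell^*)$.

{\rm(ii)} If $N=6$, then $\Lambda=(\ell_*,\ell^*)$, where $\ell_*=\min_{\alpha\ge2/5}\ell(u_\alpha)>0$.

{\rm(iii)} If $N\ge7$, then $\Lambda=[\ell_-,\ell_+]$ with $0<\ell_-<L<\ell_+<\ell^*$. Every $\ell\in(\ell_-,\ell_+)$ is also attained by infinitely many bounded positive solutions.

In each case, every interior point of $\Lambda$ is attained by a continuum of singular positive solutions.
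\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm3} settle the question in \cite{Na26}. The value $\ell^*$ never belongs to $\Lambda$, and $(0,\ell^*)\subset\Lambda$ if and only if $p<p_S$ or $N\le5$. For bounded profiles, a difference between $N\le5$ and $N\ge6$ was found in \cite{Na08}.
\end{remark}

For the Cauchy problem, Theorem \ref{thm1} has the following consequence. The case $\ell=0$ should be compared with the single solution given by (U).

\begin{corollary}\label{cor}
Let $N/(N-2)\le p<p_S$ and $0\le\ell<\ell^*$. Then \eqref{heat} has a continuum of positive self-similar distributional solutions which are singular at $x=0$ for all $t>0$ and tend to $\ell|x|^{-m}$ in $L^1_{\rm loc}(\R^N)$ as $t\to0$. If $\ell=0$, they belong to $C([0,\infty);L^q(\R^N))$ for $1\le q<N(p-1)/2$.
\end{corollary}

Section 2 contains the facts common to all exponents. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 3. For $p=p_S$, we treat the solutions of Fowler type in Section 4 and analyze the passage through one bubble in Section 5. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 6 and 7.

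\section{Transformation of the equation and preliminary results}

We identify $u\in\cX$ with $w(s)=r^mu(r)$, $s=\log r$, and write $Z=(w,w')$. Put $\kappa=2m-(N-2)\ge0$ and $\mu=m(N-2-m)\ge0$. Since $\frac r2u'+\frac m2u=\frac12r^{-m}w'$, equation \eqref{ode} becomes
\begin{equation}\label{w}
w''+b(s)w'+g(w)=0,\qquad b(s)=\tfrac12e^{2s}-\kappa,\quad g(w)=|w|^{p-1}w-\mu w.
\end{equation}
Let $\Phi(w)=\int_0^wg$. The energy $E=\frac12w'^2+\Phi(w)$ satisfies
\begin{equation}\label{energy}
E'=-b(s)w'^2.
\end{equation}
Hence $|E'|\le2|b|(E-\min\Phi)$, and all solutions are global. As $b>0$ for large $s$, they are bounded on $[0,\infty)$, locally uniformly in $\cX$. Define
$$\eta(s)=\exp(\tfrac14e^{2s}-\kappa s),\qquad\zeta(s)=\int_s^\infty\frac{dt}{\eta(t)},\qquad\rho(r)=r^{N-1}e^{r^2/4}.$$
As $s\to\infty$ we have $\eta\zeta\sim2e^{-2s}$, that is, $r^{-m}\zeta\sim2r^{m-N}e^{-r^2/4}$.

\begin{lemma}\label{lem:lin}
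Let $Q$ be continuous with $|Q|\le Q_0$, and let $\psi''+b\psi'+Q\psi=0$ on $[0,\infty)$. Then
$$|\psi'(s)|\le C(Q_0)e^{-2s}(|\psi(0)|+|\psi'(0)|).$$
Some solution has a nonzero limit at $\infty$. If $\psi\not\equiv0$ and $\psi(\infty)=0$, then $\psi/\zeta\to c$ and $\eta\psi'\to-c$ for some $c\ne0$.
\end{lemma}

\begin{proof}
Take $S>0$ so large that $8Q_0e^{-2S}\le1$ and $(\eta e^{-2s})'\ge\eta/4$ for $s\ge S$. Integrating $(\eta\psi')'=-\eta Q\psi$, we get
$$|\psi'(s)|\le e^{-2(s-S)}|\psi'(S)|+4Q_0e^{-2s}\max_{[S,s]}|\psi|.$$
Thus $|\psi|\le\frac43(|\psi(S)|+|\psi'(S)|)$ on $[S,\infty)$, and the estimate follows. The solution with data $(1,0)$ at $S$ satisfies $|\psi-1|\le1/3$ on $[S,\infty)$, so a multiple $\psi_1$ of it tends to $1$. An independent solution is $\psi_1\int_s^\infty\eta^{-1}\psi_1^{-2}$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:ell}
{\rm(i)} For each $s_1\in\R$, the map $u\mapsto w$ is $C^1$ from $\cX$ to $C([s_1,\infty])$. The function $\ell$ is $C^1$ and has no critical point.

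{\rm(ii)} If $G\subset\cX$ is a nonempty bounded connected open set, then $\ell(G)=(\min_{\partial G}\ell,\max_{\partial G}\ell)$, and each of these values is attained along an arc in $G$.

{\rm(iii)} For each $\gamma\in\R$ there is a unique $v_\gamma\in\cX$ with $w/\zeta\to\gamma/2$. The map $\gamma\mapsto v_\gamma$ is a homeomorphism from $\R$ onto the closed set $\{\ell=0\}$, and $w/\zeta$ depends continuously on $\gamma$ in $C([s_1,\infty])$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:lin} to $w$, with $Q=|w|^{p-1}-\mu$, and to its derivatives with respect to the Cauchy data, with $Q=g'(w)$. All of them converge as $s\to\infty$, locally uniformly in $\cX$, and some derivative has a nonzero limit. This proves (i). Then (ii) follows from the implicit function theorem.

By Lemma \ref{lem:lin}, $\ell(u)=0$ if and only if $w=O(\zeta)$ and, for some $\gamma$,
$$w(s)=\frac\gamma2\zeta(s)-\int_s^\infty\frac1{\eta(t)}\int_t^\infty\eta(\tau)g(w(\tau))\,d\tau\,dt.$$
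Since $\eta\zeta$ is integrable at $\infty$, the right side is a contraction on any given ball for the norm $\sup_{s\ge S}|w|/\zeta$, with a constant tending to $0$ as $S\to\infty$. This gives existence, uniqueness and continuous dependence. Finally, a continuous bijection from $\R$ onto a one-dimensional manifold is a homeomorphism.
\end{proof}

The identity in the next lemma is \cite[Lemma 4.1]{Na26}. We include the short proof.

\begin{lemma}\label{lem:pos}
Every $u\in\cP$ satisfies $u\le Cr^{-m}$ for $r\le1$, and
\begin{equation}\label{int}
-\rho(r)u'(r)=\int_0^r\rho\,\big(\tfrac m2u+u^p\big)\,dt.
\end{equation}
Either $u\in\cS$ or $u=u_\alpha$ for some $\alpha>0$. The set $\cP\cup\{0\}$ is compact.
\end{lemma}

\begin{proof}
We have $(\rho u')'=-\rho(\frac m2u+u^p)<0$. If $u'$ were positive somewhere, then $u'\ge cr^{1-N}$ near $0$, contradicting $u>0$. So $\rho u'$ has a finite nonpositive limit at $0$, and $\rho u^p$ is integrable there. A negative limit would give $u\ge cr^{2-N}$, which contradicts this integrability because $p\ge N/(N-2)$. This proves \eqref{int} and the alternative.

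Since $u$ decreases, \eqref{int} gives $-u'\ge cru^p$ for $r\le1$, and hence $u\le Cr^{-m}$ with $C=C(N,p)$. By the mean value theorem, $|u|+|u'|\le C$ at some point of $[1/2,1]$. Thus $\cP$ is bounded. A limit of positive solutions is nonnegative, hence positive or identically zero.
\end{proof}

The next proof uses the classical convexity argument at a turning point; cf.\ \cite{CR}.

\begin{proposition}\label{prp:max}
There is $\alpha^*>0$ such that $u_\alpha\in\cP$ and $\ell(u_\alpha)>0$ for $0<\alpha\le\alpha^*$, and
$$\ell(u)<\ell(u_{\alpha^*})=\ell^*\quad\mbox{for all }u\in\cP\setminus\{u_{\alpha^*}\}.$$
Moreover, $p(\alpha^*)^{p-1}>(N-m)/2$.
\end{proposition}

\begin{proof}
The function $\varphi_\alpha=\partial_\alpha u_\alpha$ satisfies $\varphi_\alpha(0)=1$ and
\begin{equation}\label{phi}
\big(r^{N-1}\varphi_\alpha'+\tfrac12r^N\varphi_\alpha\big)'=r^{N-1}\big(\tfrac{N-m}2-p|u_\alpha|^{p-1}\big)\varphi_\alpha.
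\end{equation}
Let $I$ be the set of $\alpha\ge0$ for which $\varphi_\alpha>0$ and $\lim_{r\to\infty}r^m\varphi_\alpha>0$. It is relatively open by Lemma \ref{lem:ell}. For $\alpha=0$, the bracket on the left of \eqref{phi} is positive and increasing as long as $\varphi_0>0$. Hence $\varphi_0\ge e^{-r^2/4}$ for all $r$. If $r^m\varphi_0\to0$, the bracket would tend to $0$ by Lemma \ref{lem:lin}. So $0\in I$.

As $\alpha\to\infty$, continuous dependence gives
\begin{equation}\label{scale}
\alpha^{-1}u_\alpha(\alpha^{-1/m}r)\to Y(r),\qquad\varphi_\alpha(\alpha^{-1/m}r)\to m^{-1}r^{1-m}(r^mY)'
\end{equation}
in $C^1_{\rm loc}$, where $Y$ is the radial solution of $\Delta Y+|Y|^{p-1}Y=0$ with $Y(0)=1$. It is classical that $Y$ changes sign if $p<p_S$, and that $e^{ms}Y(e^s)$ is a translate of $W$ if $p=p_S$. So $\alpha\notin I$ for large $\alpha$.

Let $\alpha^*$ be the least positive number outside $I$. Integration in $\alpha$ gives the first assertion. Write $u_*=u_{\alpha^*}$ and $\varphi=\varphi_{\alpha^*}$. Then $\varphi\ge0$, hence $\varphi>0$, and therefore $r^m\varphi\to0$. For $u\in\cP\setminus\{u_*\}$ put $v=u-u_*$. By strict convexity,
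$$\big(\rho(\varphi v'-\varphi'v)\big)'=-\rho\varphi\,(u^p-u_*^p-pu_*^{p-1}v)$$
is nonpositive and not identically zero. The Wronskian $\rho(\varphi v'-\varphi'v)$ tends to $0$ as $r\to0$, by Lemma \ref{lem:pos}. By Lemma \ref{lem:lin} it tends to $c(\ell(u)-\ell(u_*))$ as $r\to\infty$, with $c>0$. Hence $\ell(u)<\ell(u_*)$. The last assertion follows by integrating \eqref{phi} over $(0,\infty)$ and using $u_*<\alpha^*$.
\end{proof}

\section{Singular solutions with prescribed decay: Proof of Theorem \ref{thm1}}

In this section $p<p_S$, so $\kappa>0$. Fix $s_0$ such that $b\le-3\kappa/4$ for $s\le s_0$. Then $E$ is nondecreasing on $(-\infty,s_0]$. Define an open subset of the phase plane by
$$\cT=\begin{cases}\{w>0,\ E<0\}&\mbox{if }\mu>0,\\ \{w>0,\ w'<\frac m2w,\ E<\Phi(a_1)\}&\mbox{if }\mu=0,\end{cases}$$
where $a_1=(m^2/8)^{1/(p-1)}$.

\begin{lemma}\label{lem:trap}
A solution belongs to $\cS$ if and only if there is $s_1\le s_0$ such that $Z(s_1)\in\cT$ and $w>0$ on $[s_1,\infty)$.
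\end{lemma}

\begin{proof}
Suppose that such an $s_1$ exists. If $\mu>0$, then $\Phi(w)\le E(s_1)<0$ for $s\le s_1$, so $w\ge c>0$ there. If $\mu=0$, then $\kappa=m$ and $|w|<a_1$ for $s\le s_1$. While $w>0$, the function $y=w'/w$ satisfies $y'=-y^2-by-w^{p-1}$, which is positive when $y=m/2$. Thus $y<m/2$ persists as $s$ decreases, and $w\ge ce^{ms/2}$ for $s\le s_1$. In both cases $u\in\cS$.

Conversely, let $u\in\cS$ and suppose that $Z(s)\notin\cT$ for all $s\le s_0$. By \eqref{w} and \eqref{energy}, $w,w',w''$ are bounded on $(-\infty,s_0]$ and $w'\in L^2(-\infty,s_0)$. So, as $s\to-\infty$, $w'\to0$ and $\Phi(w)$ converges. It follows that $w$ converges to a zero of $g$. Since $Z$ avoids $\cT$, the limit is $0$.

Using $Z\notin\cT$ again, we find $\nu\in(0,m)$ with $|w'|\ge\nu w$ near $-\infty$. The sign of $w'$ is positive because $w\to0$. Hence $w=O(e^{\nu s})$, and $\frac m2+u^{p-1}=O(r^{\vep-2})$ with $\vep=\nu(p-1)$. If $u=O(r^{-j})$ with $0<j<N-2$, then \eqref{int} gives $u'=O(r^{-j-1+\vep})$. Starting from $j=m-\nu$, we conclude in finitely many steps that $u$ is bounded, a contradiction.
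\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set of $\alpha>0$ with $u_\alpha\in\cP$ and $\ell(u_\alpha)>0$ is open and contains $(0,\alpha^*]$. The set of $\alpha>0$ for which $u_\alpha$ changes sign is open, and it contains all large $\alpha$ by \eqref{scale}. By (U), these sets are $(0,\alpha_p)$ and $(\alpha_p,\infty)$. Thus the arc $\Gamma_1=\{u_\alpha:0\le\alpha\le\alpha_p\}$ meets the properly embedded line $\{\ell=0\}$ exactly at its end points, and $\Gamma$ is a Jordan curve. Together with the point at infinity, $\Sigma=\Gamma_1\cup\{\ell=0\}$ is a theta curve on the sphere. So $\cX\setminus\Sigma$ has three components, and the only bounded one is the interior $G$ of $\Gamma$.

Let $\cS_+=\cS\cap\{\ell>0\}$. This set is disjoint from $\Sigma$, and it is open by Lemmas \ref{lem:ell} and \ref{lem:trap}. By Lemma \ref{lem:pos} it is bounded and $\partial\cS_+\subset\Sigma$. It is also nonempty. Indeed, if $\mu>0$ it contains $w\equiv L$. If $\mu=0$, take $Z(s_0)=(a,0)\in\cT$ with $a>0$ small. Since $g'(0)=0$, Lemma \ref{lem:ell} (i) gives $w/a\to1$ uniformly on $[s_0,\infty]$ as $a\to0$, so $w\in\cS_+$. Therefore $\cS_+=G$.

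For $0<\gamma<\gamma_p$, the solution $v_\gamma$ lies in $\overline G\setminus\{0\}$. So it is positive, and it is singular by (U). The set $\{\gamma>\gamma_p:v_\gamma\in\cS\}$ is open by Lemmas \ref{lem:ell} (iii) and \ref{lem:trap}. It is bounded and relatively closed in $(\gamma_p,\infty)$ by Lemma \ref{lem:pos} and (U). Hence it is empty. Clearly $v_\gamma\notin\cS$ if $\gamma\le0$ or $\gamma=\gamma_p$. This proves (ii).

By Proposition \ref{prp:max} we have $\min_\Gamma\ell=0$ and $\max_\Gamma\ell=\ell^*$. So (i) follows from (ii) and Lemma \ref{lem:ell} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $u\in\cS$ with $\ell(u)=\ell$. By Lemma \ref{lem:pos}, $u(|x|)^p$ is locally integrable and $r^{N-1}(u+|u'|)\to0$ as $r\to0$. Hence $U$ solves \eqref{heat} in the sense of distributions. Since $U\le C|x|^{-m}$, the initial value is taken by dominated convergence. If $\ell=0$, then $u$ has Gaussian decay, and $\|U(\cdot,t)\|_q=C_qt^{(N/q-m)/2}$ with $C_q<\infty$ for $1\le q<N/m$.
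\end{proof}

\section{Singular solutions of Fowler type}

From now on $p=p_S$. Thus $\kappa=0$, $\mu=m^2$, $b=\frac12e^{2s}$, and $\Phi<0$ on $(0,A_0)$ with minimum at $L$. Unless otherwise indicated, constants depend only on $N$, and $f_1\asymp f_2$ means $C^{-1}f_2\le f_1\le Cf_2$.

The function $H=E-\Phi(L)$ satisfies $-e^{2s}H\le H'\le0$. Therefore $H(s)\le e^{1/2}H(\sigma)$ for all $s\in\R$ and $\sigma\le0$, and the Pohozaev invariant
$$P(w)=\lim_{s\to-\infty}E(s)$$
exists and is continuous on $\cX$. We put
\begin{equation}\label{h}
h(s)=-E(s)=-P(w)+\int_{-\infty}^sbw'^2dt,\qquad q=mw+|w'|.
\end{equation}

\begin{lemma}\label{lem:P}
One has $\cP=\{P\le0,\ w(0)>0\}$. Every $w\in\cP$ satisfies
$$w<A_0,\quad|w'|\le mw,\quad0<h\le|P|+Ce^{2s},\quad\ell(w)>0.$$
\end{lemma}

\begin{proof}
As $s\to-\infty$, the translates $w(s+\cdot)$ converge along a subsequence to a solution of $V''+g(V)=0$ with energy $P$. If $P>0$, this solution changes sign, and so does $w$. Let $P\le0$ and $w(0)>0$. If $h(s)=0$ for some $s$, then $w$ is a constant of zero energy, that is, $w\equiv0$. So $h>0$ and $w$ never vanishes. The inequalities follow from $E<0$, from \eqref{h}, and from $\Phi(\ell(w))=E(\infty)<0$.
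\end{proof}

Since $P(u_\alpha)=0$, all $u_\alpha$ with $\alpha>0$ are positive. If $w\in\cP$ and $w\not\equiv L$, then every critical point of $w$ is nondegenerate. It is a local minimum if $w<L$ there, and a local maximum if $w>L$.

\begin{lemma}\label{lem:neck}
There is $\vep_0\in(0,1/4)$ with the following property. Let $w\in\cP$ be monotone on $[s_1,s_2]$, and suppose that $w^{p-1}\le\vep$ and $e^{2s}\le\vep$ there, where $\vep\le\vep_0$. Then
$$q(s_2)=q(s_1)\exp\big(\pm m(s_2-s_1)+O(\vep)\big),$$
with the plus sign if $w$ increases and the minus sign if $w$ decreases.
\end{lemma}

\begin{proof}
We have $\pm q'=mq-w^p-bw'$, and hence $|\pm q'/q-m|\le w^{p-1}/m+b\le m/2$ for small $\vep_0$. So $q$ varies at an exponential rate of at least $m/2$. Since $q\asymp w$, this gives $\int_{s_1}^{s_2}w^{p-1}\le C\vep$. The assertion follows by integrating $q'/q$.
\end{proof}

Let $\cD=\{w\in\cP:P(w)<0\}$. This is a bounded open set. It is contained in $\cS$, because $\Phi(w)\le P<0$ keeps $w$ away from $0$.

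\begin{proposition}\label{prp:fowler}
The relation \eqref{asym} defines a bijection between $\cD$ and the set of Fowler solutions. The set $\cD$ is connected.
\end{proposition}

\begin{proof}
Let $\Theta_s$ be the flow of the field $F(w,w')=(w',-g(w))$ on the domain $\Omega=\{w>0,\ E<0\}$. Its trajectories are the Fowler solutions. We claim that, on each compact set $\Omega_\vep=\Omega\cap\{E\le-\vep\}$,
\begin{equation}\label{poly}
|D\Theta_s|\le C_\vep(1+|s|),\qquad|D^2\Theta_s|\le C_\vep(1+|s|)^4.
\end{equation}
The center $(L,0)$ is nondegenerate, so the periods in $\Omega_\vep\setminus\{(L,0)\}$ are bounded above and away from $0$. The monodromy matrix $A$ at a point $z$ of this set has determinant $1$ and fixes $F(z)$. Hence $A^n=I+n(A-I)$ for all integers $n$. This gives the first bound, which extends to the center by continuity. The second follows from the first by variation of constants.

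For a solution with $Z\in\Omega$ put $z=\Theta_{-s}(Z(s))$. In terms of $r=e^s$, equation \eqref{w} is equivalent to
$$\frac{dz}{dr}=-\frac r2\,D\Theta_{-s}(\Theta_sz)\,\Pi\,\Theta_sz,\qquad\Pi={\rm diag}(0,1).$$
By \eqref{poly}, the right side and its $z$-derivative are $O(r|\log r|^5)$ as $r\to0$, locally uniformly in $\Omega$. So the initial value problem $z|_{r=0}=z_0\in\Omega$ has a unique solution, which depends continuously on $z_0$. It stays in a compact subset of $\Omega$ because $E(z)=E(Z)$ is nonincreasing, and it defines an element of $\cD$ with $P=E(z_0)$. Conversely, if $w\in\cD$, then $z$ stays in $\Omega_{|P|}$ and has a limit at $r=0$. We obtain a continuous bijection $\Omega\to\cD$, and
$$|Z(s)-\Theta_sz_0|=O(e^{2s}|s|^6)\quad\mbox{as }s\to-\infty.$$
Two periodic functions whose difference tends to $0$ coincide, so the proof is complete.
\end{proof}

We call an element of $\cS\setminus\cD$ a \emph{tower}. A tower has $P=0$, and it has a sequence of local maxima tending to $-\infty$. Otherwise $w$ would be monotone near $-\infty$ and would tend to an equilibrium of zero energy, that is, to $0$. Lemma \ref{lem:neck} would then give $w=O(e^{ms})$, so that $u$ would be bounded.

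\section{Passage through a bubble}

Let $w\in\cX$ satisfy $w'(\sigma)=0$ and $L\le w(\sigma)\le A_0$ at some $\sigma\le0$, and put
$$\delta=h(\sigma)+e^{2\sigma}.$$
Then $A_0-w(\sigma)\le C\delta$ and $|Z|\le C$ on $\R$. By Gronwall's inequality there is $M=M(N)\ge3$ such that
\begin{equation}\label{gron}
|Z(\sigma+t)-(W,W')(t)|\le C\delta e^{M|t|}\quad\mbox{for }t\in\R.
\end{equation}
We fix $\theta=1/(M+m)$ and $S_0=\frac12\log\vep_0$.

\begin{lemma}\label{lem:bubble}
Let $w\in\cP$ have a local maximum at $\sigma$, with $\delta$ sufficiently small.

{\rm(i)} If $\tau\le S_0$ is a critical point adjacent to $\sigma$, on either side, then
$$w(\tau)=2Be^{-m|\tau-\sigma|}\exp O(\delta^\theta+e^{2\tau}).$$

{\rm(ii)} Let $\tau$ be the first critical point in $(\sigma,S_0)$, or $\tau=S_0$ if there is none. Put $\beta=h(\tau)e^{-m\sigma}/(2m^2B)$. Then
\begin{equation}\label{beta}
2m^2B\beta=|P|e^{-m\sigma}+\begin{cases}O(e^{m\sigma/4})&\mbox{if }N\le5,\\Ke^{(2-m)\sigma}(1+O(\delta^\theta))&\mbox{if }N\ge6,\end{cases}
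\end{equation}
and
\begin{equation}\label{tau}
\beta e^{2m\tau}\le Ce^{m\sigma}.
\end{equation}
If $\tau<S_0$, then
\begin{equation}\label{out}
q(\tau)e^{-m\tau}=mw(\tau)e^{-m\tau}=2m\beta\exp O(\delta^\theta+e^{2\tau}).
\end{equation}
\end{lemma}

\begin{proof}
Define $T$ by $e^{-2T}=\delta^\theta$. Then $T\le\theta|\sigma|$, so $\sigma+T<S_0$. From \eqref{gron},
\begin{equation}\label{rel}
|Z(\sigma+t)-(W,W')(t)|\le C\delta^{1/2}W(t)\quad\mbox{for }|t|\le T.
\end{equation}
We have $w''<0$ near $\sigma$, and $|W'|\ge cW$ away from $0$. So $\sigma$ is the only critical point in $[\sigma-T,\sigma+T]$. Note that
$$mW+|W'|=2mBe^{-m|t|}(1+e^{-2|t|})^{-m-1}.$$
Suppose that $s\le S_0$, $|s-\sigma|\ge T$, and $w$ is monotone between $\sigma$ and $s$. Between $\sigma\pm T$ and $s$ we have $w^{p-1}\le C\delta^\theta$. So \eqref{rel} and Lemma \ref{lem:neck} give
$$q(s)=2mBe^{-m|s-\sigma|}\exp O(\delta^\theta+e^{2s}).$$
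This proves (i).

In the setting of (ii), we have shown that $q(s)\le Ce^{-m(s-\sigma)}$ on $[\sigma,\tau]$. As $h\le m^2w^2/2$, we obtain \eqref{tau}. If $\tau<S_0$, then $h(\tau)=\frac12m^2w(\tau)^2(1+O(\delta^\theta))$. Inserting (i) for one factor $w(\tau)$ gives \eqref{out}.

It remains to estimate the integral in \eqref{h}. If $N\le5$, then $5m/4<2$, and
$$\int_{-\infty}^\tau bw'^2ds\le Ce^{2\sigma}+C\int_\sigma^\tau e^{5ms/4}e^{-2m(s-\sigma)}ds\le Ce^{5m\sigma/4}.$$
If $N\ge6$, write the integral as $\frac12e^{2\sigma}\int_{-\infty}^{\tau-\sigma}e^{2t}w'(\sigma+t)^2dt$. Since $m\ge2$, the region $|t|>T$ contributes $O(e^{-2T})$ both to the last integral and to $K$. On $|t|\le T$, replacing $w'$ by $W'$ produces an error $O(\delta^{1/2})$ by \eqref{rel}. This proves \eqref{beta}.
\end{proof}

For $N=6$ we have $m=2$, $A_0=6$ and $2m^2B=192$. The substitution $x=\tanh s$ gives
$$K=72\int_{-1}^1x^2(1+x^2)\,dx=\frac{384}5.$$
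Thus \eqref{beta} implies that, as $\delta\to0$,
\begin{equation}\label{betastar}
\beta-\frac{|P|e^{-m\sigma}}{2m^2B}\to\beta_*:=\begin{cases}0&\mbox{if }N\le5,\\2/5&\mbox{if }N=6,\\\infty&\mbox{if }N\ge7.\end{cases}
\end{equation}

\begin{proposition}\label{prp:bdry}
{\rm(i)} If $N\le6$, there are no towers.

{\rm(ii)} Let $0\le\alpha<\infty$. Then $u_\alpha\in\overline\cD$ if and only if $\alpha\ge\beta_*$.
\end{proposition}

\begin{proof}
Below, $\delta_n,\tau_n,\beta_n$ are the quantities of Lemma \ref{lem:bubble} (ii) associated with a local maximum $\sigma_n$.

(i) A tower has local maxima $\sigma_n\to-\infty$, for which $\delta_n\to0$ and $\tau_n\to-\infty$. By \eqref{out} and \eqref{betastar}, $u(e^{\tau_n})\to2\beta_*<\infty$. This contradicts $u\in\cS$.

(ii) Suppose that $w_n\in\cD$ converge to $u_\alpha$. We may assume $N\ge6$. Given $\vep\in(0,\vep_0)$, fix $S$ such that $e^{2S}<\vep$ and $(\alpha e^{mS})^{p-1}<\vep$. For large $n$, $w_n$ is asymptotic to a nonconstant Fowler solution, so it has a last local maximum $\sigma_n$ in $(-\infty,S]$. Since $w_n(\sigma_n)>L$, we have $\sigma_n\to-\infty$. Since $P(w_n)\to0$, we have $\delta_n\to0$. Hence $\liminf\beta_n\ge\beta_*>0$, and $\tau_n\to-\infty$ by \eqref{tau}. The function $w_n$ increases on $[\tau_n,S]$, so \eqref{out} and Lemma \ref{lem:neck} give
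\begin{equation}\label{match}
q_n(S)e^{-mS}=2m\beta_n\exp(O(\vep)+o(1)).
\end{equation}
The left side is at most $2mw_n(S)e^{-mS}$, which tends to $2mu_\alpha(e^S)\le2m\alpha$. Letting $\vep\to0$, we obtain $\beta_*\le\alpha$.

For the converse it suffices to treat $N\le6$ and $\alpha>\beta_*$. Let $\sigma_n=-n$, and consider the solutions with $Z(\sigma_n)=(a,0)$. We have $P=\Phi(L)$ for $a=L$, and $P\ge0$ for $a=A_0$. So, for large $n$, some $a\in(L,A_0)$ gives $w_n\in\cD$ with
$$P(w_n)=-2m^2B(\alpha-\beta_*)e^{m\sigma_n}.$$
Then $\delta_n\to0$, $\beta_n\to\alpha$, and $\tau_n\to-\infty$ by \eqref{tau}. From \eqref{out} and $w_n'\le mw_n$ we get $w_n(s)\le3\alpha e^{ms}$ for $s\ge\tau_n$. By Lemma \ref{lem:pos}, a subsequence converges to $u_{\alpha'}$ for some $\alpha'\ge0$.

Given $\vep\in(0,\vep_0)$, for all sufficiently negative $S$ we have $w_n^{p-1}\le\vep$ on $[\tau_n,S]$. So $w_n$ increases there, and \eqref{match} holds. Let $n\to\infty$, then $S\to-\infty$, and then $\vep\to0$. We obtain $2m\alpha'=2m\alpha$.
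\end{proof}

\section{Bubble towers near the origin: Proof of Theorem \ref{thm2}}

\begin{proposition}\label{prp:tower}
Let $N\ge7$. The local maxima of a tower near $-\infty$ can be numbered so that
\begin{equation}\label{pos}
\sigma_k=s_N-\omega\lambda^k+O(e^{2\theta\sigma_k})\quad\mbox{as }k\to\infty
\end{equation}
with some $\omega\in[1,\lambda)$. Each $\omega\in[1,\lambda)$ belongs to exactly one tower. Every tower lies in $\overline\cD$ and is the limit of a sequence $u_{\alpha_n}$ with $\alpha_n\to\infty$.
\end{proposition}

The proof rests on three lemmas, in which $N\ge7$.

\begin{lemma}\label{lem:rec}
There is $S_1<0$ with the following property. If $w\in\cP$ has $P(w)=0$ and a local maximum at $\sigma\le S_1$, then $w$ has a next local maximum $\sigma'=\sigma/\lambda+O(1)$, and
$$s_N-\sigma=\lambda(s_N-\sigma')+O(e^{2\theta\sigma'}).$$
\end{lemma}

\begin{proof}
Here $\delta\asymp e^{2\sigma}$ and $\beta\asymp e^{(2-m)\sigma}=e^{-m\sigma/\lambda}$. By \eqref{tau}, $\tau<S_0$, so $\tau$ is a local minimum. To the right of $\tau$, $w$ increases as long as $w<L$. By \eqref{out} and Lemma \ref{lem:neck}, $w\asymp\beta e^{ms}$ as long as $w^{p-1}\le\vep_0$ and $s\le S_0$. Hence $w^{p-1}$ reaches $\vep_0$ at a point $s'=\sigma/\lambda+O(1)$. Since $h(s')\le Ce^{2s'}$, the point $Z(s')$ is close to the increasing branch of the homoclinic orbit. By continuous dependence, the next critical point is a local maximum $\sigma'=s'+O(1)$.

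Lemma \ref{lem:bubble} (i), applied at $\sigma'$, gives $w(\tau)e^{-m\tau}=2Be^{-m\sigma'}\exp O(e^{2\theta\sigma'})$. Comparing this with \eqref{out} and \eqref{beta}, we get
$$2m^2B^2e^{-m\sigma'}=Ke^{(2-m)\sigma}\exp O(e^{2\theta\sigma'}).$$
The assertion follows by taking logarithms, since $\lambda=m/(m-2)$.
\end{proof}

Let $w_{\sigma,d}$ be the solution with $Z(\sigma)=(A_0-de^{2\sigma},0)$, and put
$$d_*=\frac1{2g(A_0)}\int_{-\infty}^0e^{2t}W'(t)^2dt>0.$$

\begin{lemma}\label{lem:d}
As $\sigma\to-\infty$, uniformly for $d\ge0$ in bounded sets,
$$P(w_{\sigma,d})=g(A_0)e^{2\sigma}\big(d_*-d+O(e^{2\theta\sigma})\big).$$
\end{lemma}

\begin{proof}
We have $E(\sigma)=-g(A_0)de^{2\sigma}+O(e^{4\sigma})$ and $P=E(\sigma)+\int_{-\infty}^\sigma bw'^2$. By \eqref{gron},
$$|w'(\sigma+t)^2-W'(t)^2|\le C\min\{1,e^{2\sigma+M|t|}\}\le Ce^{2\theta\sigma}e^{|t|}.$$
Multiply by $e^{2t}$ and integrate over $t<0$.
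\end{proof}

The next lemma shows that the dependence on $(\sigma,d)$ is much weaker than \eqref{gron} suggests.

\begin{lemma}\label{lem:stab}
There is $S<0$ such that $Z=(w_{\sigma,d},w_{\sigma,d}')$ satisfies
$$|\partial_\sigma Z(S)|+|\partial_dZ(S)|\le Ce^{\theta|\sigma|/2}\quad\mbox{for }\sigma\le S,\ d_*/2\le d\le2d_*.$$
\end{lemma}

\begin{proof}
We work on $[\sigma,S]$ with $S$ sufficiently negative. The constants do not depend on $S$. We have
$$ce^{2\sigma}\le h(\sigma)\le h(s)\le Ce^{2s}.$$
So $Z$ lies in $\Omega$ and stays away from $(L,0)$. Hence $R:=|F(Z)|\asymp w$ and $h\le CR^2$. The function $y=w'/w$ satisfies $|y|\le m$ and
\begin{equation}\label{ric}
y'=m^2-w^{p-1}-y^2-by,\qquad\frac{2h}{w^2}=y'+by+\frac{p-1}{p+1}w^{p-1}.
\end{equation}

We first show that
\begin{equation}\label{I1}
\int_\sigma^sbR^2dt\le Ch(s).
\end{equation}
Where $|y|$ is small, $w$ is close to $0$ or to $A_0$, and so $|y'|\ge c$. As $y'$ is bounded, it follows that $\int_Iy^2\ge c$ on every unit interval $I\subset[\sigma,S]$. On such an interval $b$ and $w$ vary by bounded factors, so $\int_IbR^2\le C\int_Ibw'^2$. Since $h'=bw'^2$, this proves \eqref{I1} for $s\ge\sigma+1$. For $s\le\sigma+1$ the integral is at most $Ce^{2\sigma}\le Ch(s)$.

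Next we show that, for any $\vep>0$, we can choose $S$ so that
\begin{equation}\label{I2}
\int_\sigma^S\frac h{R^2}\,dt\le C+C\vep|\sigma|.
\end{equation}
If $S$ is sufficiently negative, then on each subinterval of length at most $1/\vep$ the function $w$ is uniformly close to $0$ or to a translate of $W$. The integral of $w^{p-1}$ over such an interval is then at most $1+\int_\R W^{p-1}$. So \eqref{I2} follows by integrating the second identity in \eqref{ric}.

Let $\xi$ be $\partial_\sigma Z$ or $\partial_dZ$, and write $F=F(Z(s))$. Then
$$\xi'=DF\,\xi-b\Pi\xi,\qquad F'=DF\,(F-b\Pi Z),\qquad|\Pi Z|=|w'|\le R.$$
The vectors $F$ and $\nabla E=(g(w),w')$ are orthogonal and have length $R$. Decompose
$$\xi=aF+\xi^\perp,\qquad\xi^\perp=J\,\nabla E/R^2,\qquad J=\nabla E\cdot\xi.$$
At $s=\sigma$, $\xi$ equals $(-2de^{2\sigma},0)-F$ or $(-e^{2\sigma},0)$. Thus $|a(\sigma)|\le1$ and $|J(\sigma)|\le Ch(\sigma)$. Put $\bar a(s)=1+\max_{[\sigma,s]}|a|$.

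Differentiating \eqref{energy} with respect to the parameter, we get $J'=-2bw'\xi_2$. Hence $|J'|\le2bR^2|a|+2b|J|$, and \eqref{I1} yields
$$|J(s)|\le Ch(s)\bar a(s).$$
Differentiating $aR^2=F\cdot\xi$, we get $a'R^2=F'\cdot\xi^\perp+F\cdot(\xi'-aF')$. Here $|F'|\le CR$, and
$$|\xi'-aF'|=|DF\,\xi^\perp-b\Pi\xi+ab\,DF\,\Pi Z|\le C|\xi^\perp|+Cb|a|R.$$
Therefore
$$|a'|\le C\frac{|J|}{R^2}+Cb|a|\le C\Big(\frac h{R^2}+b\Big)\bar a.$$
By Gronwall's inequality and \eqref{I2}, $\bar a(S)\le Ce^{C\vep|\sigma|}$. Finally, $|\xi|\le|a|R+|J|/R\le C\bar a$. It remains to choose $\vep$ with $C\vep\le\theta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:tower}]
Let $\sigma_0>\sigma_1>\cdots$ be the local maxima of a tower $w$ in $(-\infty,S_1]$. By Lemma \ref{lem:rec}, the numbers $x_k=\lambda^{-k}(s_N-\sigma_k)$ satisfy $x_{k+1}-x_k=O(\lambda^{-k}e^{2\theta\sigma_k})$. So they have a limit $\omega$, and \eqref{pos} holds. Since $\sigma_k\to-\infty$, we have $\omega>0$. A shift of the index gives $\omega\in[1,\lambda)$.

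We can write $w=w_{\sigma_k,d_k}$. The $d_k$ are bounded because $h(\sigma_k)\le Ce^{2\sigma_k}$. Since $P(w)=0$, Lemma \ref{lem:d} gives
$$d_k=d_*+O(e^{2\theta\sigma_k}).$$
If $\tilde w$ is a tower with the same $\omega$, then $|\sigma_k-\tilde\sigma_k|+|d_k-\tilde d_k|=O(e^{2\theta\sigma_k})$. By Lemma \ref{lem:stab}, $|Z(S)-\tilde Z(S)|=O(e^{3\theta\sigma_k/2})\to0$. Hence $\tilde w=w$.

Next put $d_k'=d_*+e^{\theta\sigma_k}$. For large $k$, the solution $w_{\sigma_k,d_k'}$ lies in $\cD$ by Lemma \ref{lem:d}. By Lemma \ref{lem:stab}, its Cauchy data at $S$ differ from those of $w$ by $O(e^{\theta\sigma_k/2})$. Hence $w\in\overline\cD$.

Finally, let $\omega\in[1,\lambda)$ be given, and let $w_n$ correspond to $u_{\alpha_n}$ with $\alpha_n=\exp(m\omega\lambda^n)$. By \eqref{scale}, $w_n$ has a local maximum $\sigma_{n,n}=-\omega\lambda^n+O(1)$. As long as $\sigma_{n,k}\le S_1$, Lemma \ref{lem:rec} gives a next local maximum $\sigma_{n,k-1}$ with
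$$|\sigma_{n,k-1}+\omega\lambda^{k-1}|\le\lambda^{-1}|\sigma_{n,k}+\omega\lambda^k|+C.$$
By induction, $|\sigma_{n,k}+\omega\lambda^k|\le C'$ for $k_0\le k\le n$, where $C'$ and $k_0$ do not depend on $n$. By Lemma \ref{lem:pos}, a subsequence of $w_n$ converges. The limit has $P=0$, and for each $k\ge k_0$ it has a critical point with $w\ge L$ within distance $C'$ of $-\omega\lambda^k$. So it is a tower, and its parameter in \eqref{pos} is $\omega$. By uniqueness, every tower is obtained in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $N\le6$ we have $\cS=\cD$ by Proposition \ref{prp:bdry} (i), and Proposition \ref{prp:fowler} applies.

Let $N\ge7$, and let $w$ be the tower with parameter $\omega$. By \eqref{gron}, $w(\sigma_k+\cdot)\to W$ locally uniformly. For fixed $T$ and large $k$, the maximum of $w$ on $[\sigma_{k+1}+T,\sigma_k-T]$ is attained at an end point, so it tends to $W(T)$. Together with \eqref{pos}, this gives $w-V_\omega\to0$ as $s\to-\infty$.

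No $V_\omega$ is asymptotic to a Fowler solution, since $\liminf_{s\to-\infty}V_\omega=0$. If $\omega\ne\omega'$ in $[1,\lambda)$, then the distance from $\omega\lambda^k$ to $\{\omega'\lambda^j\}_{j\ge0}$ tends to $\infty$, so $V_\omega-V_{\omega'}\not\to0$. The theorem now follows from Propositions \ref{prp:fowler} and \ref{prp:tower}.
\end{proof}

\section{Limits of the solutions at infinity: Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
The set $\cD$ is bounded, open and connected. By Lemma \ref{lem:ell} (ii),
$$\ell(\cD)=\big(\min_{\partial\cD}\ell,\ \max_{\partial\cD}\ell\big),$$
and each of these values is attained along an arc in $\cD$. Every point of $\partial\cD$ lies in $\cP\cup\{0\}$ and has $P=0$. So it is either a tower or some $u_\alpha$ with $\alpha\ge0$.

Let $N\le6$. By Proposition \ref{prp:bdry}, $\cS=\cD$ and $\partial\cD=\{u_\alpha:\alpha\ge\beta_*\}$. If $N\le5$, then $\partial\cD$ contains $0$ and $u_{\alpha^*}$, and (i) follows from Proposition \ref{prp:max}. If $N=6$, the same proposition gives $\alpha^*>1>2/5$, so the maximum is again $\ell^*$. The minimum is positive by Lemma \ref{lem:P}. This proves (ii).

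Let $N\ge7$. By Propositions \ref{prp:bdry} (ii) and \ref{prp:tower}, $\partial\cD$ is exactly the set of towers, and $\cS=\overline\cD$. Hence $\Lambda=[\ell_-,\ell_+]$, where $(\ell_-,\ell_+)=\ell(\cD)$ contains $L$. The end points are attained by towers. So $\ell_->0$ by Lemma \ref{lem:P}, and $\ell_+<\ell^*$ by Proposition \ref{prp:max}. By Proposition \ref{prp:tower}, both $\ell_-$ and $\ell_+$ are limit points of $\ell(u_\alpha)$ as $\alpha\to\infty$. This continuous function of $\alpha$ therefore takes each value in $(\ell_-,\ell_+)$ infinitely often. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989).

\bibitem{CDNW} T. Cazenave, F. Dickstein, I. Naumkin and F. B. Weissler, Sign-changing solutions of the nonlinear heat equation with persistent singularities, arXiv:2006.15944.

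\bibitem{CL} C.-C. Chen and C.-S. Lin, On the asymptotic symmetry of singular solutions of the scalar curvature equations, Math. Ann. 313 (1999).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975).

\bibitem{DH} C. Dohmen and M. Hirose, Structure of positive radial solutions to the Haraux--Weissler equation, Nonlinear Anal. 33 (1998).

\bibitem{HW} A. Haraux and F. B. Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. 31 (1982).

\bibitem{Na06} Y. Naito, An ODE approach to the multiplicity of self-similar solutions for semi-linear heat equations, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006).

\bibitem{Na08} Y. Naito, Self-similar solutions for a semilinear heat equation with critical Sobolev exponent, Indiana Univ. Math. J. 57 (2008).

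\bibitem{Na26} Y. Naito, Existence of infinitely many singular self-similar solutions for the semilinear heat equation, arXiv:2609.36821 (September 2026).

\bibitem{Qu} P. Quittner, Uniqueness of singular self-similar solutions of a semilinear parabolic equation, Differential Integral Equations 31 (2018), 881--892.

\bibitem{Sa} S. Sato, A singular solution with smooth initial data for a semilinear parabolic equation, Nonlinear Anal. 74 (2011).

\bibitem{Ya} E. Yanagida, Uniqueness of rapidly decaying solutions to the Haraux--Weissler equation, J. Differential Equations 127 (1996).

\end{thebibliography}

\end{document}
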